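\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Self-Control of Periodic Orbits using LTI Filters:\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine exactly which periodic orbits of an autonomous system can be stabilised, at a prescribed exponential rate, by passing the scalar signal $y(t)-y(t-T)$ through a stable, strictly proper LTI filter to one system parameter. The only obstacles are fixed modes and a sign condition along the real multipliers. For generic actuators and sensors neither occurs, whatever the rate and whatever the number, size and sign of the unstable multipliers. Under the same condition the delay can be replaced by $m$ notch filters and a washout filter. The remaining perturbation then tends to zero as $m$ grows, exponentially fast for analytic systems.
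\end{abstract}

\section{\bf INTRODUCTION}

Since the work of Ott, Grebogi and Yorke \cite{ogy}, chaos has been controlled by stabilising an Unstable Periodic Orbit (UPO) with small perturbations. Delayed feedback \cite{pyragas} and its extended form \cite{ssg} do this in continuous time, without a reference signal. Mitra \cite{mitra} replaced the delay by a band pass filter and reported approximate stabilisation of the Lorenz and R\"ossler systems in simulations. He left open the condition under which a linear time-invariant (LTI) filter can stabilise a UPO. Related schemes combine a delay with a filter \cite{basso}, or use notch filters \cite{ahlborn} or adaptive Fourier filters \cite{raze}.

For delayed feedback with constant gains, there are necessary conditions of odd-number type \cite{hooton,dewolff}, sufficient conditions near bifurcations or for weak instability \cite{fiedler,brown,novicenko}, and numerical design methods \cite{pole}. Dynamic delayed feedback for fixed points of maps is treated in \cite{yamamoto}. For flows, the strongest general result we know is Sieber's \cite{sieber}: a generic orbit can be stabilised by extended delayed feedback through one input. That controller measures the whole state. Its gain is a short, large impulse, triggered periodically or by the state, so it is not LTI. Its closed-loop multipliers accumulate at $1-\varepsilon$ with $\varepsilon$ small, so the guaranteed decay is slow. Sieber notes that general results for constant gains are lacking, and shows that his theorem fails for constant static gains.

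The present paper shows that a time-varying gain is not needed. One scalar output and a stable LTI filter generically achieve any decay rate. Theorem~\ref{main} gives the necessary and sufficient condition, Theorem~\ref{notch} removes the delay, and Theorem~\ref{generic} proves that the condition is generic. Our genericity assumption is a different one from Sieber's.

The structure of the controller is not new; the contribution is the existence theory. We use the harmonic transfer function \cite{wereley}, and the view of stabilisation as a holomorphic avoidance problem (see \cite{eremenko}). Our two conditions are analogues of the fixed-mode condition of decentralised control \cite{wang} and of parity interlacing \cite{youla}. The plan of approximating locally and then gluing comes from Oka theory \cite{gromov,forstneric}, although no theorem of that theory is used.

\section{\bf CONTROL ALGORITHM}

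The system to be controlled is
\begin{equation}\label{sys}
\dot x=f(x,u),\qquad y=h(x),\qquad x\in\R^n,
\end{equation}
where $f,h$ are smooth, and the parameter perturbation $u$ and the output $y$ are scalars. For $u=0$, let $\gamma$ be a nonconstant periodic solution. The unit of time is chosen so that its minimal period is $T=2\pi$. Orbits of higher period therefore need no separate treatment.

Fix a rate $\alpha>0$ and a number $a>2\alpha$. The feedback from $y$ to $u$ has transfer function $K=RW$, where $W$ is one of
\begin{equation}\label{combs}
W_P(s)=1-e^{-sT},\qquad
W_m(s)=\frac{s}{s+a}\prod_{k=1}^m\frac{s^2+k^2}{(s+a)^2+k^2}.
\end{equation}
The first choice forms $y(t)-y(t-T)$. The second is a washout filter followed by $m$ notches, and has no delay. In both cases $u=R\,(y-y_f)$ with $y_f=(1-W)y$. This is the configuration of \cite{mitra}, with a filter $R$ in place of the constant gain.

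We call $R$ \emph{admissible} if it is real, rational and strictly proper, with poles in $\re s<-\alpha$. Each filter is realised minimally. It will suffice to use a tapped chain of identical low pass sections,
\begin{equation}\label{chain}
R(s)=\sum_{j=2}^{n_R} r_j\,(s+a)^{-j},\qquad r_j\in\R .
\end{equation}

A closed-loop orbit of period $T'$ is \emph{$\alpha$-stable} if its Floquet multiplier $1$ is algebraically simple and all other multipliers have modulus less than $e^{-\alpha T'}$. Such an orbit is locally exponentially orbitally stable \cite{hale}. With $W=W_P$, the orbit $\gamma$ is unchanged by the feedback and $u$ vanishes on it.

\subsection{The characteristic function}

Put $A=f_x(\gamma,0)$, $b=f_u(\gamma,0)$ and $c=h_x(\gamma)$. Let $M$ be the monodromy matrix of $A$, and let
\[ d(s)=\det(I-e^{-sT}M). \]
The zeros of $d$ are the Floquet exponents of $\gamma$, and they include $i\Z$. Write $\langle\cdot\rangle$ for the mean over a period, and consider
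\begin{equation}\label{lin}
\dot\xi=(A(t)-s)\xi+b(t)u .
\end{equation}
If $d(s)\ne0$, each periodic $u$ gives a unique periodic $\xi$. The map $u\mapsto c\xi$ is the harmonic transfer function $G(s)$. Its entries are $G_{kl}(s)=\langle c\xi e^{-ikt}\rangle$ for $u=e^{ilt}$. They satisfy
\begin{equation}\label{sym}
G_{kl}(s+i)=G_{k+1,l+1}(s),\qquad \overline{G_{kl}(s)}=G_{-k,-l}(\bar s).
\end{equation}

A sequence $\kappa\in\ell^2(\Z)$ acts on $L^2(0,T)$ by multiplying the $k$th Fourier coefficient by $\kappa_k$. Define an operator on $\C^n\oplus L^2(0,T)$ by
\[ {\cal T}(s,\kappa)(\xi_0,u)=\bigl(\xi(T),\,\kappa(c\xi)\bigr), \]
where $\xi$ solves (\ref{lin}) with $\xi(0)=\xi_0$. Both $\kappa$ and the map $(\xi_0,u)\mapsto c\xi$ are Hilbert--Schmidt. Hence $\cal T$ is of trace class, and we may set
\[ \Delta(s,\kappa)=\det\bigl(I-{\cal T}(s,\kappa)\bigr). \]

\begin{lemma}\label{det}
The function $\Delta$ is holomorphic on $\C\times\ell^2$ and affine in each single $\kappa_k$. Where $d(s)\neq0$,
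\begin{equation}\label{schur}
\Delta(s,\kappa)=d(s)\det\bigl(I-\kappa G(s)\bigr).
\end{equation}
On any set where $\re s$ is bounded below and $\kappa$ is bounded, $\Delta$ and its $\kappa$-derivatives are bounded. Uniformly on such a set, $\Delta\to1$ as $\re s\to\infty$, and $\Delta$ depends continuously on $(A,b,c)$ in the supremum norm.
\end{lemma}

\begin{IEEEproof}
By variation of constants, $\cal T$ is holomorphic in trace norm, and $s$ enters only through factors $e^{-st}$ with $0\le t\le T$. So on the sets in question $\cal T$ is bounded in trace norm, is uniformly continuous in the coefficients, and tends to zero as $\re s\to\infty$. These properties pass to $\Delta$ by the inequality \cite{simon}
\[ |\det(I-X)-\det(I-Y)|\le\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}. \]
Cauchy's estimates bound the derivatives. Each $\kappa_k$ multiplies an operator of rank at most one, so $\Delta$ is affine in it. Eliminating $\xi_0$ by a Schur complement gives (\ref{schur}).
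\end{IEEEproof}

Let $\Pi_\beta=\{\re s>-\beta\}$. Suppose $K$ is holomorphic on $\Pi_\beta$, with $K(\bar s)=\overline{K(s)}$ and $(1+|s|)K(s)$ bounded. Define
\[ K[s]=\bigl(K(s+ik)\bigr)_{k\in\Z},\qquad D_K(s)=\Delta(s,K[s]). \]
The map $s\mapsto K[s]$ is bounded and holomorphic into $\ell^2$, so $D_K$ is holomorphic. By (\ref{sym}) and (\ref{schur}), $D_K(s+i)=D_K(s)$ and $D_K(\bar s)=\overline{D_K(s)}$. On periodic $H^1$ functions put
\[ L(s)\xi=\dot\xi+(s-A)\xi-b\,K[s](c\xi). \]

\begin{lemma}\label{floquet}
$D_K(s)=0$ if and only if $\ker L(s)\ne0$. The zero is simple if and only if the kernel is spanned by one function $\xi$ and $L'(s)\xi\notin\operatorname{ran}L(s)$.

For $K=RW$ with $R$ admissible and $W$ as in (\ref{combs}), the zeros of $D_K$ in $\re s\ge-\alpha$ are exactly the Floquet exponents there of the linear system $(A,b,c)$ with feedback $K$. Simple zeros correspond to algebraically simple multipliers. The same holds in any larger half-plane free of filter poles.
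\end{lemma}

\begin{IEEEproof}
The equation $(I-{\cal T})(\xi_0,u)=0$ says that $\xi$ is periodic and $u=K[s](c\xi)$. This identifies the kernels of $I-{\cal T}$ and $L$. Differentiating in $s$ identifies their Jordan chains of length two in the same way. A Schur complement onto the kernel shows that the determinant has a simple zero exactly when the kernel is a line and there is no such chain.

Eigenvectors of the closed-loop monodromy operator correspond to solutions $e^{st}\xi(t)$ with $\xi$ periodic. Jordan chains of length two correspond to solutions $e^{st}(t\xi(t)+\xi^1(t))$ with $\xi,\xi^1$ periodic \cite[Ch.~8]{hale}. No $s+ik$ is a filter pole, so the filter state in such a solution is determined by the plant state. Substitution gives $L(s)\xi=0$ and $L(s)\xi^1+L'(s)\xi=0$.
\end{IEEEproof}

\subsection{The condition for stabilisation}

By symmetry it is enough to study $D_K$ on the half-strip
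\[ Q=\{\re s\ge-\alpha,\ 0<\im s<1/2\} \]
and on its two edges $s=\sigma+i\theta$, where $\sigma\ge-\alpha$ and $\theta\in\{0,1/2\}$. The half-strip corresponds to nonreal multipliers, and the edges to positive and negative ones.

On the edge $\theta$, write $k'=-k-2\theta$. Call $\kappa$ \emph{$\theta$-real} if $\kappa_{k'}=\overline{\kappa_k}$ for all $k$. By (\ref{sym}), $G_{k'l'}=\overline{G_{kl}}$ on this edge, so $\Delta$ is real there for $\theta$-real $\kappa$. The two conditions are as follows.

\medskip\noindent
{\bf (C1) No fixed modes.} For each exponent $\lambda\in Q$ of $\gamma$, there is a $\kappa$ with $\Delta(\lambda,\kappa)\ne0$.

\medskip\noindent
{\bf (C2) Sign condition.} For $\theta=0,1/2$ there are bounded $C^1$ paths $\kappa^\theta:[-\alpha,\infty)\to\ell^2$ of $\theta$-real sequences, with $\kappa^0(0)=0$, such that
\begin{itemize}
\item $\Delta(\sigma+i/2,\kappa^{1/2}(\sigma))$ has no zero;
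\item the only zero of $\Delta(\sigma,\kappa^0(\sigma))$ is a simple zero at $\sigma=0$.
\end{itemize}

\medskip
In these conditions the gains at different harmonics, edges and exponents are chosen independently. They need not be values of any causal filter. Section~\ref{sec:generic} gives an explicit test for both conditions.

\begin{theorem}\label{main}
An admissible $R$ which makes $\gamma$ $\alpha$-stable under the feedback $RW_P$ exists if and only if (C1) and (C2) hold. In that case $R$ can be taken of the form (\ref{chain}).
\end{theorem}

\begin{IEEEproof}
If $K=RW_P$ makes $\gamma$ $\alpha$-stable, take $\kappa=K[\lambda]$ and $\kappa^\theta(\sigma)=K[\sigma+i\theta]$. Then (C1) and (C2) follow from Lemma~\ref{floquet}.

For the converse we first clear the edges of zeros, then remove the zeros in $Q$ one at a time, and finally make the filter rational. Let $\cal K$ be the class of functions $K$, holomorphic on $\Pi_\beta$ for some $\beta>\alpha$, such that
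\begin{equation}\label{class}
K(\bar s)=\overline{K(s)},\qquad K|_{i\Z}=0,\qquad \sup\,(1+|s|)^2|K(s)|<\infty .
\end{equation}
For these, $D_K(0)=d(0)=0$. Call $K$ \emph{clean} if this zero is simple and $D_K$ has no other zero on the edges. Let $Z(K)$ be the number of zeros in $Q$, with multiplicity. It is finite because $D_K\to1$ as $\re s\to\infty$.

For a clean $K$ we always choose $\beta$ so close to $\alpha$ that (\ref{class}) holds on a larger half-plane and $D_K$ has no zero in $-\beta\le\re s<-\alpha$. Then $|D_K|$ is bounded below on $\Pi_\beta$ outside small discs about its zeros. Rouch\'e's theorem gives the following fact.

\smallskip\noindent
$(*)$ If $\tilde K\in\cal K$ and $D_{\tilde K}$ is uniformly close to $D_K$ on $\Pi_\beta$, then $\tilde K$ is clean and $Z(\tilde K)\le Z(K)$.

\medskip\noindent
\emph{Step 1: A clean $K$ exists.}
Since $\Delta\to1$ as $\sigma\to\infty$, we may cut off the paths in (C2) so that they vanish for $\sigma\ge\sigma_1$, for some large $\sigma_1$. We may also delete the entries with $|k+\theta|>k_0$, since this is a $C^1$-small change for large $k_0$. By (C2) there is then $c_0>0$ such that
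\[ |\Delta(s,\kappa^\theta(\sigma))|\ge c_0|W_P(s)|\qquad\text{for } s=\sigma+i\theta \text{ on the edges}. \]

Consider the following compact subset of the Riemann sphere:
\[ S=\{\re s\ge\sigma_1\}\cup\{\re s\ge-\alpha,\ 2\im s\in\Z\}\cup\{\infty\}. \]
Its complement is connected and contains $-a$. Define $g=0$ on $\{\re s\ge\sigma_1\}\cup\{\infty\}$, and
\[ g(s)=(s+a)^2\,\kappa^\theta_k(\sigma)/W_P(s)\qquad\text{at } s=\sigma+i(k+\theta). \]
Since $\kappa^0$ is $C^1$ and $\kappa^0(0)=0$, the function $g$ extends continuously to $i\Z$. It is then continuous on $S$, zero in the interior of $S$, and symmetric under conjugation.

Put $w=1/(s+a)$. By Mergelyan's theorem \cite{rudin}, for any $\varepsilon>0$ there is a polynomial $P$ with $|P(w)-g|<\varepsilon$ on $S$. By symmetry $P$ can be taken real. Then $K=W_P\,w^2P(w)$ lies in $\cal K$, and on the edges
\[ \|K[s]-\kappa^\theta(\sigma)\|_{\ell^2}\le C\varepsilon|W_P(s)| , \]
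with $C$ independent of $\varepsilon$. For small $\varepsilon$, Lemma~\ref{det} gives $|D_K|\ge\frac12c_0|W_P|$ on the edges. So $K$ is clean.

\medskip\noindent
\emph{Step 2: Making a zero sensitive to one harmonic.}
Let $K$ be clean, and let $\lambda\in Q$ be a zero of $D_K$. For $j\in\Z$ and $z\in\C$, the entire function
\begin{equation}\label{interp}
\psi(s)=W_P(s)W_P(s-\lambda)^2W_P(s-\bar\lambda)^2
\left[\frac{z}{(s-\lambda-ij)^2}+\frac{\bar z}{(s-\bar\lambda+ij)^2}\right]
\end{equation}
belongs to $\cal K$ and vanishes at $\lambda+il$ for all $l\ne j$. Its value at $\lambda+ij$ is $zT^2W_P(\lambda)W_P(\lambda-\bar\lambda)^2$, which is arbitrary because $2\im\lambda\notin\Z$. So the entries of $K[\lambda]$ can be adjusted one by one.

We have $\Delta(\lambda,\cdot)\not\equiv0$: this is (C1) if $d(\lambda)=0$, and otherwise $\Delta(\lambda,0)=d(\lambda)\neq0$. Finitely supported sequences are dense in $\ell^2$. Hence $\Delta(\lambda,K[\lambda]+\zeta)$ is a nonzero polynomial in some finite set of the $\zeta_j$, with the others set to zero. It is affine in each variable and has no constant term.

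Let $\prod_{j\in J}\zeta_j$ be a monomial of least degree in this polynomial. For $\zeta$ supported in $J$, the polynomial is a nonzero multiple of this monomial. Fix $k\in J$, and use (\ref{interp}) to add a small nonzero number to each entry of $K[\lambda]$ with index in $J\setminus\{k\}$. By $(*)$, the new $K$ is clean and $Z(K)$ has not increased. Moreover
\[ D_K(\lambda)=0,\qquad N_k(\lambda)\ne0,\qquad\text{where } N_j(s)=\frac{\partial\Delta}{\partial\kappa_j}(s,K[s]). \]
By (\ref{sym}), $N_0(s+ik)=N_k(s)$. We rename $\lambda+ik$ as $\lambda$, so that $N_0(\lambda)\ne0$ and $k<\im\lambda<k+1/2$.

\medskip\noindent
\emph{Step 3: Removing the zero.}
The correction to $K$ will be small except in a thin region joining $\lambda$ to the boundary of $\Pi_\beta$, and in its mirror image.

Write $D=D_K=(s-\lambda)D_1$. In the strip $k<\im s<k+1/2$, choose a segment $\Gamma$ from $\lambda$ to a point $\lambda'$ with $\re\lambda'$ slightly less than $-\beta$. We choose it to meet no zero of $N_0$, and no zero of $D$ except $\lambda$. Take $\delta>0$ so small that the closed $2\delta$-neighbourhood of $\Gamma$ lies in the strip and in the domain of $K$, and has the same property. Put
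\[ U=\{s\in\Pi_\beta:\dist(s,\Gamma)<2\delta\},\quad
U_0=\{s\in\Pi_\beta:\dist(s,\Gamma)\le\delta\},\quad V=U\setminus U_0 . \]
A star denotes reflection in the real axis. The sets $U+ij$ and $U^*+ij$, $j\in\Z$, are pairwise disjoint and miss the edges.

Let $X$ be the real Banach space of holomorphic functions $v$ on $\Pi_\beta\setminus(U_0\cup U_0^*)$ satisfying (\ref{class}), normed by the supremum in (\ref{class}). For $s\in V$, the sequence $v[s]$ is defined. Its entries with index $j\neq0$ are holomorphic on all of $U$. Since $|D|$ is bounded below on $V$, Lemma~\ref{det} shows that
\[ F(v,\eta)=\left.\frac{D_{K+v}}{(s-\lambda)(D_1+\eta)}\right|_V \]
is a $C^1$ map from a neighbourhood of zero in $X\times H^\infty(U)$ to $H^\infty(V)$. Here $H^\infty$ denotes bounded holomorphic functions. We have $F(0,0)=1$ and
\[ F'(0,0)(v,\eta)=\frac{\Lambda v-(s-\lambda)\eta}{D},\qquad
\Lambda v(s)=\sum_jN_j(s)\,v(s+ij). \]

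\emph{(a) This derivative is onto.} Given $g\in H^\infty(V)$, we must solve $\Lambda v-(s-\lambda)\eta=g$. Put $\rho=W_P/(s+\beta+1)$ and $g_0=g/(\rho N_0)\in H^\infty(V)$. Take a smooth function $\chi$ equal to $1$ near $\{\dist(s,\Gamma)\le\delta\}$, with compact support in $\{\dist(s,\Gamma)<2\delta\}$.

Let $g_3$ be the Cauchy transform of the bounded function equal to $g_0\bar\partial\chi$ on $V$ and zero elsewhere. It is bounded and continuous, is $O(1/|s|)$ at infinity, and has that function as its $\bar\partial$-derivative. Hence
\[ g_1=\chi g_0-g_3\ \text{ on }\Pi_\beta\setminus U_0,\qquad
g_2=(1-\chi)g_0+g_3\ \text{ on }U \]
are bounded and holomorphic, and $g_0=g_1+g_2$ on $V$. The function $v(s)=\rho(s)\bigl(g_1(s)+\overline{g_1(\bar s)}\bigr)$ lies in $X$. On $V$,
\[ \Lambda v-g=\rho N_0\bigl(\overline{g_1(\bar s)}-g_2\bigr)+\sum_{j\ne0}N_j\,v(s+ij), \]
and the right side belongs to $H^\infty(U)$. Since $N_0(\lambda)\ne0$, we can make it vanish at $\lambda$ by adding to $v$ a function (\ref{interp}) with $j=0$. Dividing it by $s-\lambda$ gives $\eta$.

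By Graves's theorem \cite{graves}, a $C^1$ map of Banach spaces whose derivative at a point is onto takes every neighbourhood of that point to a neighbourhood of its image. So every $\phi$ close enough to $1$ in $H^\infty(V)$ equals $F(v,\eta)$, with $(v,\eta)$ as small as we wish.

\emph{(b) Choice of $\phi$.} The function $\log\frac{s-\lambda'}{s-\lambda}$ has a holomorphic branch off $\Gamma$. By Runge's theorem \cite{rudin}, it is a uniform limit on $\{\delta\le\dist(s,\Gamma)\le2\delta\}$ of rational functions $r$ with poles only at $\lambda'$ and $\infty$. Thus
\[ \phi=\frac{s-\lambda'}{s-\lambda}\,e^{-r} \]
can be made arbitrarily close to $1$ on $V$. By (a), there are such $r$ and arbitrarily small $v,\eta$ with
\begin{equation}\label{collar}
D_{K+v}=H\ \text{ on }V,\qquad H=(s-\lambda')e^{-r}(D_1+\eta).
\end{equation}
Since $\lambda'$ is not in the closure of $U$, we have $H\in H^\infty(U)$. By Rouch\'e's theorem applied to $D_1+\eta$, the function $H$ has one zero fewer in $U$ than $D$ has.

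\emph{(c) Extension of $v$.} For $s\in U$, let $\hat v[s]$ have entries $v(s+ij)$ for $j\ne0$, and entry $0$ for $j=0$. The functions
\[ B_0(s)=\Delta(s,K[s]+\hat v[s]),\qquad
B_1(s)=\frac{\partial\Delta}{\partial\kappa_0}(s,K[s]+\hat v[s]) \]
belong to $H^\infty(U)$. As $v$ is small, $B_1$ is close to $N_0$ and so is bounded away from zero. Because $\Delta$ is affine in $\kappa_0$, equation (\ref{collar}) reads $B_0+B_1v=H$ on $V$.

Therefore $v=(H-B_0)/B_1$ extends $v$ boundedly and holomorphically to $U$, and reflection extends it to $U^*$. Now $K+v\in\cal K$, and $D_{K+v}=H$ on all of $U$.

Outside the translates of $U\cup U^*$, we have $D_{K+v}-D=O(\|v\|_X)$ uniformly. There the zeros move only slightly, as in $(*)$. Hence $K+v$ is clean and $Z(K+v)\le Z(K)-1$. Repeating Steps 2 and 3 finitely often gives a clean $K$ with $Z(K)=0$.

\medskip\noindent
\emph{Step 4: A rational filter.}
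Take $\beta<a/2$ and $W=W_P$. On $\Pi_\beta$, the function $W$ is bounded, has simple zeros on $i\Z$, and is bounded below outside small discs about them. By (\ref{class}) and the maximum principle in those discs, $(s+a)K/W$ is holomorphic on the closure of $\Pi_\beta$ and tends to zero at infinity.

In the variable $w=1/(s+a)$, this function is continuous on a closed disc, holomorphic inside, and zero at $w=0$. So it lies within $\varepsilon$ of a real polynomial $P$ with $P(0)=0$. Then $R=wP(w)$ has the form (\ref{chain}), and $|RW-K|\le C\varepsilon/|s+a|$. For small $\varepsilon$, Lemma~\ref{det} and $(*)$ show that $RW$ is clean with $Z(RW)=0$. Lemma~\ref{floquet} completes the proof.
\end{IEEEproof}

\subsection{Stabilisation without a delay element}

Let $y_k$ be the Fourier coefficients of $h(\gamma(t))$, and put
\[ \varepsilon_m=\Bigl(\sum_{|k|>m}|y_k|^2\Bigr)^{1/2}. \]
This decays faster than any power of $m$, and exponentially if $f$ and $h$ are real analytic. A nonzero rational filter blocks only finitely many harmonics. So without a delay, $u$ cannot vanish on $\gamma$ unless some $\varepsilon_m$ is zero.

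\begin{theorem}\label{notch}
Assume (C1) and (C2). There are a filter $R$ of the form (\ref{chain}) and a constant $C$ with the following property. For all large $m$, the system (\ref{sys}) with feedback $RW_m$ has an $\alpha$-stable periodic orbit $x(t)=x_m(\Omega_mt)$, where $x_m$ is $2\pi$-periodic and
\[ \|x_m-\gamma\|_\infty+|\Omega_m-1|+\|u\|_\infty\le C\varepsilon_m . \]
\end{theorem}

\begin{IEEEproof}
By Euler's product, $W_m$ converges locally uniformly on $\Pi_a$ to
\[ W_\infty(s)=\frac{\sinh\pi s}{\sinh\pi(s+a)}, \]
which is, up to a constant, the extended delayed feedback of \cite{ssg}. Each factor $(s-ik)/(s-ik+a)$ has modulus at most one on $\Pi_{a/2}$, so $|W_m|\le1$ there.

Step 4 applies equally to $W=W_\infty$. It gives $R$ and $\beta\in(\alpha,a/2)$ such that the zeros of $D_{RW_\infty}$ in $\re s\ge-\beta$ are just the simple zeros $i\Z$. Put $K_m=RW_m$ for $m\le\infty$. By Cauchy's estimates,
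\begin{equation}\label{unif}
|K_m|+|K_m'|+|K_m''|\le C(1+|s|)^{-2}\quad\text{on }\Pi_\beta,\text{ uniformly in }m.
\end{equation}

\emph{Existence.} Let $K_{m,\Omega}$ be the Fourier multiplier $(K_m(i\Omega k))_k$. Periodic orbits of frequency $\Omega$ are given by zeros of the map
\[ {\cal F}_m(x,\Omega)=\Bigl(\Omega\dot x-f\bigl(x,K_{m,\Omega}h(x)\bigr),\ \langle\dot\gamma^{\top}(x-\gamma)\rangle\Bigr) \]
from $H^1\times\R$ to $L^2\times\R$, on real $2\pi$-periodic functions. By (\ref{unif}), the multiplier and its first two $\Omega$-derivatives are bounded uniformly in $k$ and $m$. So ${\cal F}_m'$ is Lipschitz near $(\gamma,1)$, uniformly in $m$.

Since $K_m(ik)=0$ for $|k|\le m$, we have $\|K_{m,1}h(\gamma)\|_{H^1}\le C\varepsilon_m$, and hence $\|{\cal F}_m(\gamma,1)\|\le C\varepsilon_m$. By (\ref{unif}), the sequences $K_m(ik)$ and $kK_m'(ik)$ converge uniformly in $k$. So ${\cal F}_m'(\gamma,1)$ converges in norm to
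\[ (\xi,\varpi)\mapsto\bigl(L(0)\xi+\varpi L'(0)\dot\gamma,\ \langle\dot\gamma^\top\xi\rangle\bigr), \]
where $L$ is formed with $K_\infty$. This operator is a compact perturbation of $(\xi,\varpi)\mapsto(\dot\xi,0)$, so it is Fredholm of index zero. Since $L(0)\dot\gamma=0$, Lemma~\ref{floquet} shows that it is injective. It is therefore invertible.

For large $m$, the Newton--Kantorovich theorem gives a zero $(x_m,\Omega_m)$ within $C\varepsilon_m$ of $(\gamma,1)$. The stated estimate follows because the $H^1$ norm controls the supremum norm.

\emph{Stability.} Use the time variable $\Omega_mt$. The coefficients of the linearisation about the new orbit tend uniformly to $(A,b,c)$. The filter becomes $K_m(\Omega_ms)$. It tends locally uniformly to $K_\infty$ and is bounded by $C(1+|s|)^{-2}$ on $\Pi_\beta$. By Lemma~\ref{det}, the characteristic functions tend to $D_{K_\infty}$ uniformly on $\Pi_\beta$.

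For large $m$ they therefore have exactly one zero modulo $i$ in $\Pi_\beta$, and it is simple. The closed loop is autonomous, so this zero is the trivial exponent. Since $\beta\Omega_m>\alpha$ for large $m$, the orbit is $\alpha$-stable.
\end{IEEEproof}

\section{\bf RESULTS FOR GENERIC SYSTEMS}\label{sec:generic}

\subsection{An explicit test}

The functions $E_{kl}=d\,G_{kl}$ are entire, since $(I-e^{-sT}M)^{-1}$ is the only singular factor in the variation of constants formula for $G$. They can be computed from the linear equation (\ref{lin}) over one period. The sets on which the uncontrolled system has the wrong sign are
\[ I_0=\{\sigma\ge-\alpha:d(\sigma)/\sigma\le0\},\qquad
I_{1/2}=\{\sigma\ge-\alpha:d(\sigma+i/2)\le0\}, \]
where $d(\sigma)/\sigma$ means $d'(0)$ at $\sigma=0$. Both sets are compact.

\begin{lemma}\label{test}
(C1) holds if, for each exponent $\lambda\in Q$, some $E_{kk}(\lambda)$ is nonzero. (C2) holds if, for each $\theta$, there is an index $k\ne k'$ with
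\begin{equation}\label{cross}
E_{kk'}(\sigma+i\theta)\ne0\qquad\text{for all }\sigma\in I_\theta .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The first claim follows from $\partial\Delta/\partial\kappa_k(s,0)=-E_{kk}(s)$.

For the second, take $\kappa_k=\zeta$, $\kappa_{k'}=\bar\zeta$ and all other entries zero. By (\ref{schur}), on the edge,
\[ \Delta=d-2\re(\zeta E_{kk})+\tau|\zeta|^2,\qquad |E_{kk}|^2-d\,\tau=|E_{kk'}|^2, \]
where $\tau=d\,(|G_{kk}|^2-|G_{kk'}|^2)$. As $\tau$ is a coefficient of $\Delta$, these identities extend by continuity to the zeros of $d$. For fixed $\sigma$, each of the sets $\{\zeta:\Delta>0\}$ and $\{\zeta:\Delta<0\}$ is connected or empty. If $E_{kk'}\ne0$, they are the two sides of a circle or line, and both are nonempty.

We need $\Delta>0$ on the edge $\theta=1/2$, and $\Delta/\sigma>0$ on the edge $\theta=0$. Off $I_\theta$, the value $\zeta=0$ has the required sign. So, apart from the point $\sigma=\theta=0$, the permitted pairs $(\sigma,\zeta)$ form an open set with nonempty connected fibres.

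Such a set has a $C^1$ section, which can continue any prescribed starting piece and can be zero for large $\sigma$. Indeed, constant sections exist locally. Two of them can be joined by a path in a common fibre, traversed over a short interval of $\sigma$.

It remains to give the starting piece near $\sigma=\theta=0$. Take $\zeta=\sigma\zeta_0$ with
\[ d'(0)-2\re\bigl(\zeta_0E_{kk}(0)\bigr)>0 . \]
If $d'(0)>0$, we may take $\zeta_0=0$. Otherwise $0\in I_0$, and $\zeta_0$ exists because $|E_{kk}(0)|=|E_{kk'}(0)|\ne0$.
\end{IEEEproof}

\subsection{Generic actuators and sensors}

Let $\lambda$ be an exponent whose multiplier has geometric multiplicity one. Let $p_\lambda$ and $q_\lambda$ be nonzero periodic column and row solutions of $\dot p=(A-\lambda)p$ and $\dot q=-q(A-\lambda)$. The adjugate of $I-e^{-\lambda T}M$ is a nonzero multiple of $p_\lambda(0)q_\lambda(0)$. Variation of constants then gives
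\begin{equation}\label{residue}
E_{kl}(\lambda)=C_\lambda\,\langle c\,p_\lambda e^{-ikt}\rangle\,\langle q_\lambda b\,e^{ilt}\rangle,\qquad C_\lambda\ne0 .
\end{equation}

\begin{theorem}\label{generic}
Suppose that every exponent $\lambda$ with $\re\lambda\ge-\alpha$ and $0\le\im\lambda\le1/2$ has geometric multiplicity one and satisfies
\begin{equation}\label{actuator}
\langle q_\lambda b\,e^{-it}\rangle\ne0 .
\end{equation}
Then (C1) and (C2) hold for an open dense set of outputs $h\in C^\infty(\R^n,\R)$.
\end{theorem}

\begin{IEEEproof}
We apply Lemma~\ref{test} with $k=-1$ in $Q$, with $k=1$ on the edge $\theta=0$, and with $k=0$ on the edge $\theta=1/2$. Thus $k'=-1$ on both edges. The resulting conditions are open in $h$, so we need only prove density.

If the only zeros of $d$ in $\re s\ge-\alpha$ are simple zeros on $i\Z$, there is nothing to check. Otherwise there is a nontrivial exponent, or a Jordan block at the trivial one. In either case some $q_\lambda$ annihilates $\dot\gamma$. By (\ref{actuator}), $b$ is then not parallel to $\dot\gamma$ on some time interval.

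Since $\gamma$ is an embedded circle, every smooth periodic row $c$ with $c\dot\gamma=0$ arises from some $h$. Hence, for a smooth real periodic $\xi$, the functional $h\mapsto\langle c\xi\rangle$ is nonzero unless $\xi$ is everywhere parallel to $\dot\gamma$.

At each of the listed exponents, $h\mapsto E_{k,-1}(\lambda)$ is a nonzero real-linear map. For $\lambda\neq0$ this follows from (\ref{residue}), because $p_\lambda$ is not parallel to $\dot\gamma$. For $\lambda=0$ we take $p_0=\dot\gamma$, and the first mean in (\ref{residue}) is $iy_1$, which is nonzero for some $h$.

Now let $s=\sigma+i\theta$ with $d(s)\ne0$, and put $\omega=k+\theta\ne0$. Then $G_{kk'}(s)=\langle c\xi\rangle$, where $\xi$ is the periodic solution of
\[ ({\cal L}+\sigma+i\omega)\xi=b\,e^{-2i\omega t},\qquad {\cal L}=\frac{d}{dt}-A . \]
The operator $\cal L$ preserves the functions parallel to $\dot\gamma$. We write $\equiv$ for equality modulo such functions. Since $b\not\equiv0$, also $\xi\not\equiv0$. So the map $h\mapsto G_{kk'}(s)$ is nonzero.

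We claim that it is onto $\C$ for all but at most one such $\sigma$ on each edge. If it is not onto, then $e^{i\varphi}\xi\equiv\xi_r$ for some real constant $\varphi$ and some real function $\xi_r$. With $\vartheta=\varphi-2\omega t$, the imaginary and real parts of the equation are
\[ \omega\xi_r\equiv b\sin\vartheta,\qquad({\cal L}+\sigma)\xi_r\equiv b\cos\vartheta . \]
Eliminating $\xi_r$ gives ${\cal L}b\equiv(3\omega\cot\vartheta-\sigma)\,b$ wherever $\sin\vartheta\neq0$. On an interval where $b$ is not parallel to $\dot\gamma$, this determines the meromorphic function $3\omega\cot(\varphi-2\omega t)-\sigma$. Its limit as $t\to i\infty$ determines $\sigma$, which proves the claim.

Each edge thus has finitely many exceptional points: the exponents and at most one more. At each of these, and at each exponent in $Q$, the required nonvanishing holds outside a proper closed subspace of outputs.

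The rest of the edge is a countable union of compact intervals. On one such interval, compactness gives $h_1,\dots,h_N$ such that the map
\[ z\in\R^N\ \mapsto\ G_{kk'}(\sigma+i\theta)\ \text{ for the output }h+\textstyle\sum_j z_jh_j \]
is onto $\C$ for every $\sigma$ in the interval. Its zeros $(\sigma,z)$ lie in a manifold of dimension $N-1$, whose projection to $\R^N$ has measure zero. So the outputs with no zero on this interval form an open dense set. Baire's theorem finishes the proof.
\end{IEEEproof}

For $f=f_0(x)+u\,g(x)$, the function $b=g(\gamma)$ is arbitrary. So (\ref{actuator}) holds for an open dense set of actuators $g$.

A saddle orbit of a three-dimensional flow has distinct multipliers $1,\mu,\mu'$ with $|\mu|>1>|\mu'|$, and there are at most countably many such orbits. Intersecting over these orbits and over integer rates gives the following result. It applies in particular to the Lorenz and R\"ossler flows.

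\begin{corollary}
Let $f_0$ be any smooth vector field on $\R^3$. For a residual set of actuators $g$, and for each of them a residual set of outputs $h$, every saddle periodic orbit of $f_0$ satisfies (C1) and (C2) for every $\alpha>0$.
\end{corollary}

For a given actuator and output, such an orbit can be stabilised at some rate if a single function $E_{kk'}(\sigma+i\theta)$, $k\neq k'$, has no zero for $0\le\sigma\le T^{-1}\ln|\mu|$. Here $\theta=0$ if $\mu>1$, and $\theta=1/2$ if $\mu<-1$. We have not evaluated this test for the particular inputs and outputs used in \cite{mitra}.

\subsection{Two examples}

\emph{An odd-number orbit.} For $\lambda>0$, consider
\[ \dot z=\bigl(\tfrac{\lambda}{2}(|z|^2-1)+i\bigr)z+u,\qquad y=\re z,\qquad z\in\C,\ u\in\R . \]
The orbit $z=e^{it}$ has multipliers $1$ and $e^{\lambda T}$. Writing its variation as $e^{it}(\xi_1+i\xi_2)$ gives
\[ \dot\xi_1=\lambda\xi_1+u\cos t,\qquad\dot\xi_2=-u\sin t,\qquad\delta y=\xi_1\cos t-\xi_2\sin t . \]
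Hence
\[ G_{1,-1}(s)=\frac1{4(s-\lambda)}-\frac1{4s}=\frac{\lambda}{4s(s-\lambda)}, \]
and $E_{1,-1}$ has no real zero. The set $I_{1/2}$ is empty, there are no exponents in $Q$, and $\varepsilon_m=0$ for $m\ge1$. By Lemma~\ref{test} and Theorem~\ref{notch}, for every $\lambda$ and $\alpha$ there is a stable finite-dimensional filter which makes the orbit $\alpha$-stable, with $u=0$ on it.

\emph{An orbit with a half twist.} Let $\lambda_2<0<\lambda_1$ and $c_1\ne0$, and consider
\[ \dot\varphi=1,\qquad\dot z_j=\lambda_jz_j+u\cos\tfrac\varphi2\quad(j=1,2),\qquad y=(c_1z_1+c_2z_2)\cos\tfrac\varphi2 . \]
We identify $(\varphi+2\pi,z)$ with $(\varphi,-z)$, so that the state space is a solid torus in $\R^3$. The orbit $z=0$ has multipliers $1$ and $-e^{\lambda_jT}$. On the edge $\theta=1/2$, the matrix $G$ is tridiagonal, with
\[ G_{0,-1}=G_{-1,0}=\tfrac14\,\Psi(\sigma),\qquad
\Psi(\sigma)=\frac{c_1}{\sigma-\lambda_1}+\frac{c_2}{\sigma-\lambda_2}. \]
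If $\Psi$ has no zero in $[0,\lambda_1)$, Lemma~\ref{test} applies for small $\alpha$, however large $\lambda_1$ is.

If $\Psi(\sigma_*)=0$ for some $\sigma_*\in[0,\lambda_1)$, then $G(\sigma_*+i/2)$ splits into two conjugate blocks, $k\ge0$ and $k\le-1$. For every $\frac12$-real $\kappa$, the determinant in (\ref{schur}) is then a squared modulus. Since $d(\sigma_*+i/2)<0$, we get $\Delta\le0$ at this point. As $\Delta\to1$ along the edge, (C2) fails for every $\alpha$.

This orbit is therefore stabilisable exactly when $\Psi$ has no zero in $[0,\lambda_1)$. Its unstable mode is controllable and observable in both cases, so those properties cannot replace the sign condition.

\section{\bf CONCLUSION}

An LTI filter acts on a periodic orbit through one gain at each harmonic, and the characteristic function is affine in each of these gains. This allows every nonreal multiplier that is not fixed to be removed, and leaves only a sign condition for the real ones. Generically, one sensor, one actuator and a stable filter then give any decay rate. The orbit is reproduced exactly with one delay, and to any accuracy with none.

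The results are local existence theorems, and the construction uses the linearisation about the orbit. They give no bound on the order or gain of $R$, or on the size of the basin of attraction. In particular, they do not say that the second order filter of \cite{mitra} always suffices. Finding the least order and gain needed for a given orbit remains open.

\end{document}
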